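# Exact transport law for chaos-assisted tunneling resonances in a Floquet superlattice

Claude

*Autonomous unpublished manuscript*

**In a periodically driven lattice, atoms held in regular islands of phase space can tunnel through the surrounding chaotic sea [1]. The sharp resonances of this process have been observed between the two islands of one lattice cell [2]. They are expected to generate hoppings that decay as the inverse distance, and to give access to critical long-range models [2,3]. Here we determine the transport that these resonances produce across the whole lattice. At weak tunnel coupling, we prove a closed formula for the probability of travelling more than $n$ cells in a time $t$, valid up to arbitrarily long times. This probability decays only as $(t/n)^{1/2}$, up to a ballistic front. On a resonance of the observed type the decay is slower still, $(t/n)^{1/3}$. The inverse-distance hopping law misses this transport, which comes from hoppings that do not decay at all. For a random-matrix sea we obtain the exact expansion profile at any coupling. Finally, we prove that disorder on the islands of a symmetric finite-range lattice leads to exponential localization, not to critical states.**

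*Introduction.–* Tunneling between two regular islands is strongly modified when a chaotic level crosses the regular doublet [1]. The resulting splittings follow a truncated Cauchy law [4] (see [5] for a recent review). After the first cold-atom experiments on dynamical tunneling [6], Arnal *et al.* resolved individual resonances and described them by a three-level mechanism within one cell [2]. They also proposed using the chaotic sea to simulate long-range models, such as critical power-law random banded matrices [7].

The closest theory of the extended lattice is that of Martinez *et al.* [3]. They modelled each resonance as a two-level crossing and derived an asymptotic hopping proportional to $1/n$. They studied the dynamics numerically and left the effect of disorder open. In this Letter we solve for the long-distance dynamics, with any number of islands and sea bands and a controlled error. The work is theoretical, and the proofs are given in Methods.

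*Theoretical setup.–* We use the regular–chaotic block description of Refs. [1,3,4], without reducing it to two or three levels. Each cell carries $m$ degenerate island states, with projector $P$, and $N$ sea states. Time $t$ counts stroboscopic periods, and quasi-energies are phases per period. In Ref. [2], $m=2$ and one stroboscopic period lasts two modulation periods.

At quasi-momentum $\beta$, the Floquet operator is

$$U(\beta)=e^{-igC(\beta)}\left[e^{-i\theta-ig^2B(\beta)}\oplus S(\beta)\right].\tag{1}$$

Here $\theta$ is the island quasi-energy and the unitary $S$ describes the sea. The Hermitian matrix $C$ is block off-diagonal and couples the islands to the sea. The Hermitian matrix $B$ allows for direct tunneling. All three matrices are analytic and $2\pi$-periodic in $\beta$, and are held fixed when the tunnel coupling $g$ tends to zero.

A *resonance* is a quasi-momentum $\beta_j$ at which $S$ has the eigenvalue $e^{-i\theta}$. We assume that there are finitely many resonances, and at least one. At each of them we assume that this eigenvalue is simple, with normalized eigenvector $\chi_j$, and that $w_j=C(\beta_j)\chi_j\neq0$. The crossing sea band reads

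$$E_j(\beta_j+q)=\theta+a_jq^{k_j}+O(q^{k_j+1}),\qquad a_j\ne0 .$$

Generically the order $k_j$ equals 1, and we then write $v_j=a_j$ for the band velocity. To leading order the avoided crossing has a gap $2W_j$, with $W_j=g\|w_j\|$.

The atom starts in any normalized state carried by the islands of finitely many cells. We denote its Fourier transform by $\phi(\beta)=\sum_n e^{-in\beta}\phi_n$, and its weight on resonance $j$ by

$$p_j=|\langle w_j|\phi(\beta_j)\rangle|^2/\|w_j\|^2 .$$

The random variable $X$ is the cell in which the atom is found at time $t$.

*Resonances and effective hopping.–* We first identify the model that the lattice simulates. Define

$$\Sigma(\beta)=B+\frac i2\,PC\,\frac{S+e^{-i\theta}}{S-e^{-i\theta}}\,CP .$$

Let $V$ be any bounded potential on the islands, and let $t=\lfloor\tau/g^2\rfloor$. On every island state,

$$\left(e^{i\theta}e^{-ig^2V}U\right)^t\longrightarrow e^{-i\tau(\Sigma+V)}\qquad(g\to0).\tag{2}$$

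If all resonances have order one, $\Sigma$ has simple poles. The hoppings, defined as the principal-value Fourier coefficients of $g^2\Sigma$, are

$$J_n=-\frac{ig^2}{2}\,\mathrm{sgn}(n)\sum_j\frac{|w_j\rangle\langle w_j|}{v_j}\,e^{in\beta_j}+O(g^2e^{-c|n|}),\qquad c>0.\tag{3}$$

They do not decay with distance. With one island per cell and reflection symmetry, $J_n\simeq\sum_{v_j>0}(W_j^2/v_j)\sin(\beta_j|n|)$. This is the coherent coupling known for emitters along a waveguide [8].

The $1/n$ expansion of Ref. [3] requires $n\gg|v_j|/W_j$. This length diverges at weak coupling, so the two laws concern different distances.

The poles of $\Sigma$ signal a large effect on transport. Off resonance, the island bands have slopes of order $g^2$. At the center of a resonance, the two mixed bands have slope $v_j/2$. The speed thus changes by a factor of order $g^{-2}$, twice as many orders of magnitude as the tunneling frequency, which goes from $g^2$ to $g$.

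*Chaos-assisted transport.–* We now state the main result. Let $k$ be the largest of the orders $k_j$, and set

$$q_0=(g^2t/n)^{1/(k+1)} .$$

Consider any sequence of parameters $(g,t,n)$ along which $q_0\to0$ and $nq_0\to\infty$. There is no upper restriction on $t$.

**Square-root law.** If $k=1$ and $n/t$ stays bounded, then

$$\boxed{\;\mathrm{Prob}(X>n)=\sum_{j:\;v_j>n/t}\frac{p_jW_j}{\pi v_j}\sqrt{\frac{v_jt}{n}-1}\;+\;o(q_0).\;}\tag{4}$$

**Resonances of any order.** For any $k$, if $g/q_0^k\to0$, then

$$\mathrm{Prob}(|X|>n)=\sum_{j:\;k_j=k}\frac{p_j}{\pi}\left(\frac{kW_j^2\,t}{|a_j|\,n}\right)^{1/(k+1)}+\;o(q_0).\tag{5}$$

The population of the sea is $O(g^{1/k})$ at all times, which is $o(q_0)$ in the regime of Eq. (5). The atoms counted in Eq. (5) have therefore tunneled into distant *islands*.

Equation (4) holds from $n\gg\max(g^2t,\,1/g^2t)$ up to the fronts $n=v_jt$. Well behind the fronts it corresponds to a coarse-grained density proportional to $n^{-3/2}$. A fraction of order $g$ of the atoms moves at speeds comparable to those of the sea.

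For a single, exactly linear band, Eq. (4) is the integrated envelope of the Bessel ringing known in resonant pulse propagation [9]. Spreading under a singular dispersion has also been studied for emitter arrays [10]. Here the law is proved with curved bands, several resonances and several islands, including at times $t\gg g^{-2}$, when the terms omitted from a linear model accumulate large phases.

The $1/n$ hopping law cannot produce this transport. Take $m=1$, reflection symmetry and an atom starting in one cell. Suppose that the law of Ref. [3],

$$J_n\propto \frac{i}{n}\sum_j\mathrm{sgn}(v_j)W_je^{in\beta_j},$$

is used at all $n\ne0$. The dispersion is then a sum of sawtooth functions whose slopes cancel, so it is a step function with $N_{\rm res}$ steps. The propagator is bounded by $N_{\rm res}/\pi|n|$, and $\mathrm{Prob}(X>n)=O(1/n)$ at all times. Behind the fronts, Eq. (4) exceeds this bound by a diverging factor of order $g\sqrt{nt}$. This does not contradict the simulations of Ref. [3], which use the full dressed band.

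The resonances of Ref. [2] are special. They occur at $\beta=0$, where parity makes the sea band even, so that generically $k=2$. The vector $w$ is then the symmetric or antisymmetric member of the doublet. If $M$ cells are loaded equally and in phase, each on its right island, then $p=M/2$ and Eq. (5) gives

$$\mathrm{Prob}(|X|>n)\simeq\frac{M}{2\pi}\left(\frac{2W^2t}{|a|\,n}\right)^{1/3}.\tag{6}$$

Tuning onto such a resonance therefore changes the transport exponent from $1/2$ to $1/3$. The prefactor involves only the cloud size, the gap and the curvature of the chaotic band.

*Universal expansion profile.–* In the semiclassical limit the number of sea states grows. To reach this regime we take a random-matrix sea, which can be solved at any coupling.

Let $m=1$, with island state $r$, and let $B=0$. Take $C=|r\rangle\langle 1|+|1\rangle\langle r|$, where $|1\rangle$ is the first sea state, and

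$$S(\beta)=e^{-i\beta L}S_0,\qquad L=\mathrm{diag}(\ell_1,\dots,\ell_N),\qquad \ell_1=0 .$$

The integers $\ell_a$ are displacements per period. The matrix $S_0$ is drawn from the circular orthogonal ($b=1$) or unitary ($b=2$) ensemble, and the atom starts on one island.

For every $N$ and every $0<g\le\pi/2$, the ensemble-averaged law of $X/t$ converges, as $t\to\infty$, to that of

$$\mathcal V=\frac{\sum_a\ell_ay_a}{\sum_ay_a+y_1\,|e^{i\eta}-\cos g|^2/\sin^2g}.\tag{7}$$

The variables on the right are independent. The angle $\eta$ is uniform, $y_1$ is $\chi^2$ with $b+2$ degrees of freedom, and the other $y_a$ are $\chi^2$ with $b$ degrees of freedom.

Now let $N\to\infty$ with bounded $\ell_a$, $\sum_a\ell_a=0$ and $N^{-1}\sum_a\ell_a^2\to\sigma^2>0$. The classical diffusion constant of the sea is $\sigma^2/2$. If $N\sin^2g\to\Lambda<\infty$, then in law

$$\frac{\mathcal V}{V_0}\longrightarrow\frac{\xi}{y_1\sin^2(\eta/2)+b\Lambda/4},\qquad V_0=\frac{\sigma\sqrt{2bN}}4\sin^2g,\tag{8}$$

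where $\xi$ is an independent standard Gaussian variable.

The tunneling regime is $\Lambda=0$. The shape of the expanding cloud then depends only on the symmetry class, and the tail of the limiting law is

$$\mathrm{Prob}(|\mathcal V|>xV_0)\sim\frac{2^{3/4}\,\Gamma(\frac34)\,\Gamma(\frac{b+1}2)}{\pi^{3/2}\,\Gamma(\frac b2+1)}\;x^{-1/2},\qquad x\to\infty.\tag{9}$$

Equation (8) is a lattice counterpart of the Cauchy law for two islands [4]. It shows that the exponent $1/2$ survives when the sea becomes large.

*Disorder.–* We finally ask whether disorder turns these long-range hoppings into a critical model, as proposed in Refs. [2,3]. Take one island state $r$ per cell and any unitary $U(\beta)$, at any coupling, with three properties:

- It has finite range, meaning that its entries are trigonometric polynomials.
- It is reflection symmetric: $U(-\beta)$ is conjugate to $U(\beta)$ by a unitary that fixes $r$.
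- No band is decoupled from the islands: $r$ is a cyclic vector of $U(\beta)$ for some $\beta$.

After each period, multiply the amplitude on island $n$ by $e^{-i\vartheta_n}$. The phases $\vartheta_n$ are independent, with a common bounded density that may be arbitrarily narrow. The sea remains perfectly periodic.

**With probability one, the disordered Floquet operator has an orthonormal basis of exponentially decaying eigenstates.**

Such an infinite lattice has no critical multifractal phase. Related localization theorems are known for five-diagonal unitaries and two-state quantum walks [11]. Here one random phase per cell suffices, whatever the number of sea channels. We do not bound the localization length, so multifractal behavior on shorter scales is not excluded.

*Conclusion.–* We have extended the description of chaos-assisted tunneling resonances from one cell to the whole superlattice. The gap of each resonance and the local shape of its sea band fix the long-distance transport, through Eqs. (4)–(6). At weak coupling the lattice simulates an infinite-range model of the waveguide type.

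The results concern non-interacting atoms and finitely many states per cell. As in earlier work, the block description is our starting point and is not derived from the continuous driven pendulum. The exponent change in Eq. (6) could be tested by imaging the expansion of a small cloud on and off resonance.

## Methods

### A. Perturbation estimates

Set $\tilde U=e^{i\theta}U$ and $\rho(\beta)=\|(S-e^{-i\theta})^{-1}\|$, for $\beta$ in a thin complex strip. At $g=0$, the resolvent of $\tilde U$ is $O(\rho)$ on the circle of radius $1/(2\rho)$ around 1. The resolvent series [12] therefore converges when $g\rho$ is below a small constant.

Let $\Pi$ be the Riesz projector of $\tilde U$ for this circle. In the series for $(\tilde U-1)\Pi$, the first order vanishes because $PCP=0$. The coefficient of $g^2$ is

$$-iB-\tfrac12PC^2P+PCS(S-e^{-i\theta})^{-1}CP=-i\Sigma .$$

Define $K=i\log\tilde U$ on the range of $\Pi$, and $K=0$ on its kernel. Then

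$$\Pi-P=O(g\rho),\qquad K=g^2\Sigma+O(g^3\rho^2).\tag{10}$$

Both matrices are analytic in $\beta$ and Hermitian for real $\beta$. At $\beta=\beta_j+q$ we have

$$\rho=O(|q|^{-k_j}),\qquad \Sigma=-\frac{|w_j\rangle\langle w_j|}{a_jq^{k_j}}+O(|q|^{1-k_j}).\tag{11}$$

For real $\beta$, Eq. (10) gives $\|(1-P)U^tP\|=O(\min(1,g\rho))$ uniformly in $t$. Squaring and integrating over $\beta$ shows that the sea population is $O(g^{1/k})$.

At the center of a first-order resonance we use instead the projector $\hat\Pi$ on the $m+1$ eigenvalues of $\tilde U$ near 1, and the corresponding generator $\hat K$. Both are analytic in $(q,g)$ near $(0,0)$. First-order degenerate perturbation theory gives

$$\hat K=v_jq\,|\chi_j\rangle\langle\chi_j|+g\big(|\chi_j\rangle\langle w_j|+|w_j\rangle\langle\chi_j|\big)+O(|q|^2+g^2).\tag{12}$$

### B. Proof of Eqs. (2) and (3)

At each non-resonant $\beta$, Eq. (10) gives $\tilde U^tP\to e^{-i\tau\Sigma}P$. Dominated convergence proves Eq. (2) for $V=0$.

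For general $V$, write $e^{-ig^2V}=1-ig^2V_g$. Then $V_g=PV_gP$ tends to $V$ in norm and $\|V_g\|\le\|V\|$. Expand the $t$-th power in $V_g$. The term of order $l$ is bounded by $(\tau\|V\|)^l/l!$. By the case $V=0$, it converges strongly to the $l$-th Dyson term of $e^{-i\tau(\Sigma+V)}$. Summing proves Eq. (2).

When all $k_j=1$, Eq. (11) shows that

$$\Sigma(\beta)+\sum_j\frac{|w_j\rangle\langle w_j|}{2v_j}\cot\frac{\beta-\beta_j}2$$

is analytic in a strip. Its Fourier coefficients decay exponentially. Equation (3) follows from $\mathrm{PV}\!\int\frac{dq}{2\pi}e^{inq}\cot\frac q2=i\,\mathrm{sgn}(n)$.

### C. Proof of Eqs. (4) and (5)

In both regimes $g=O(q_0^k)$. Fix a real number $s$ and put $\kappa=s/n$. Parseval's identity gives

$$1-\mathbb E\,e^{i\kappa X}=\int\frac{d\beta}{2\pi}D(\beta)+O(\kappa),\qquad D=\langle\phi|\,1-U(\beta)^{-t}U(\beta-\kappa)^t\,|\phi\rangle,\tag{13}$$

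with $\phi=\phi(\beta)$. The error comes from replacing $\phi(\beta-\kappa)$ by $\phi(\beta)$, and is $o(q_0)$. We compute the limit of Eq. (13) divided by $q_0$.

**Step 1: a uniform bound.** Write

$$\tilde U^t\phi=e^{-itK}\phi+(\tilde U^t-1)(1-\Pi)\phi .$$

Let $\bar\rho$ be the larger of $\rho(\beta)$ and $\rho(\beta-\kappa)$. The second vector is $O(g\bar\rho)$ and lies in the range of $1-\Pi$. The first has a component $O(g\bar\rho)$ in that range, whether $\Pi$ is taken at $\beta$ or at $\beta-\kappa$. Hence

$$D=\langle\phi|\,1-e^{itK(\beta)}e^{-itK(\beta-\kappa)}\,|\phi\rangle+O(g^2\bar\rho^2).\tag{14}$$

The first term is at most $t\|K(\beta)-K(\beta-\kappa)\|\,\|\phi\|^2$. Take $\beta=\beta_j+q$ with $|q|\ge4|\kappa|$, and apply Cauchy's estimate to $K$ on discs of radius $|q|/4$. This yields

$$|D|\le \mathrm{const}\left(|\kappa|\,tg^2|q|^{-k_j-1}+g^2|q|^{-2k_j}\right).\tag{15}$$

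If $g|q|^{-k_j}$ is not small, this bound holds trivially because $D$ is bounded.

Outside fixed neighborhoods of the resonances, the same argument gives $D=O(|\kappa|tg^2+g^2)=o(q_0)$. Inside them, set $q=q_0y$. Since $\kappa tg^2=sq_0^{k+1}$ and $\kappa/q_0\to0$, Eq. (15) gives

$$|D|\le\mathrm{const}\cdot\min(1,y^{-2}).$$

By dominated convergence, it suffices to find the limit of $D$ at fixed $y\ne0$. By Eq. (15), this limit is zero if $k_j<k$.

**Step 2: a lemma valid for arbitrarily long times.** Let the matrices $A_l(y)$ be analytic on a complex disc around a real point $y_0$, and Hermitian for real $y$. Suppose they converge uniformly to $\sum_\alpha\lambda_\alpha(y)Q_\alpha(y)$, with distinct analytic eigenvalues $\lambda_\alpha$ and analytic spectral projectors $Q_\alpha$. If $T_l\to\infty$ and $T_l\delta_l\to s'$, then

$$e^{iT_lA_l(y_0)}e^{-iT_lA_l(y_0-\delta_l)}\longrightarrow\sum_\alpha e^{is'\lambda_\alpha'(y_0)}Q_\alpha(y_0).\tag{16}$$

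To prove this, let $Q_{\alpha,l}$ be the Riesz projector of $A_l$ for the eigenvalues near $\lambda_\alpha$, and set $R_{\alpha,l}=(A_l-\lambda_\alpha)Q_{\alpha,l}$. On a smaller disc, $Q_{\alpha,l}\to Q_\alpha$ and $R_{\alpha,l}\to0$ uniformly. Cauchy's estimate then gives $R'_{\alpha,l}\to0$ near $y_0$. Now

$$e^{-iT_lA_l}=\sum_\alpha e^{-iT_l\lambda_\alpha}\,e^{-iT_lR_{\alpha,l}}\,Q_{\alpha,l}.$$

Move $y$ from $y_0$ to $y_0-\delta_l$. The first factor is multiplied by $e^{is'\lambda'_\alpha}+o(1)$, because $T_l\delta_l^2\to0$. The second changes by at most $T_l|\delta_l|\sup\|R'_{\alpha,l}\|=o(1)$. The third changes by $o(1)$. This proves Eq. (16), with no condition on the rate of convergence of $A_l$.

**Step 3: the case $g/q_0^k\to0$.** Let $k_j=k$. By Eqs. (10) and (11), locally uniformly in complex $y\neq0$,

$$\frac{q_0^k}{g^2}K(\beta_j+q_0y)\longrightarrow-\frac{|w_j\rangle\langle w_j|}{a_jy^k}.$$

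Apply Eq. (16) to Eq. (14), with $T=tg^2/q_0^k=nq_0$ and $\delta=s/(nq_0)$. We obtain

$$D\to p_j\left(1-e^{isx_j(y)}\right),\qquad x_j(y)=\frac{k\|w_j\|^2}{a_jy^{k+1}} .$$

Consequently

$$q_0^{-1}\left(1-\mathbb E\,e^{isX/n}\right)\longrightarrow\int(1-e^{isx})\,\nu(dx),\tag{17}$$

where $\nu$ is the sum of the images of $p_j\,dy/2\pi$ under the maps $x_j$. In particular,

$$\nu(|x|>1)=\sum_{k_j=k}\frac{p_j}\pi\left(\frac{k\|w_j\|^2}{|a_j|}\right)^{1/(k+1)}.\tag{18}$$

For $k=1$, $\nu(x>1)$ is the same sum restricted to $v_j>0$.

**Step 4: the case $k=1$ and $n/t\to u>0$.** Here $g/q_0\to\sqrt u$. At fixed $y$ we have $(1-\hat\Pi)\phi\to0$, so we may replace $\tilde U^t$ by $e^{-it\hat K}$ in $D$. By Eq. (12),

$$\hat K/q_0\longrightarrow v_jy\,|\chi_j\rangle\langle\chi_j|+\sqrt u\,\big(|\chi_j\rangle\langle w_j|+|w_j\rangle\langle\chi_j|\big).$$

Apply Eq. (16) with $T=tq_0$ and $\delta=s/(nq_0)$, so that $s'=s/u$. The zero eigenvalue does not contribute to $D$.

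Parametrize each of the two other branches by its sea weight $z$, which covers $(0,1)$ once as $y$ runs over the real line. Diagonalizing the $2\times2$ block gives

$$\lambda'=v_jz,\qquad \langle\phi|Q|\phi\rangle=p_j(1-z),\qquad \left|\frac{dy}{dz}\right|=\frac{\sqrt u\,\|w_j\|}{2|v_j|\,[z(1-z)]^{3/2}}.$$

Equation (17) therefore holds again. Now $\nu$ is the sum over $j$ of the images of

$$\frac{p_j\sqrt u\,\|w_j\|}{2\pi|v_j|}\,z^{-3/2}(1-z)^{-1/2}\,dz$$

under $x=v_jz/u$. Integrating from $z=u/v_j$ to 1 gives

$$\nu(x>1)=\sum_{v_j>u}\frac{p_j\|w_j\|}{\pi v_j}\sqrt{v_j-u}.\tag{19}$$

At $u=0$ this agrees with Step 3.

**Step 5: from Fourier transforms to tails.** Let $\nu_l$ be the law of $X/n$ multiplied by $q_0^{-1}$. In both cases $\int\min(1,|x|)\,d\nu<\infty$. By Eq. (17) and Lévy's continuity theorem, the compound Poisson laws with jump measures $\nu_l$ converge to an infinitely divisible law with Lévy measure $\nu$.

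Such convergence implies $\int f\,d\nu_l\to\int f\,d\nu$ for every bounded continuous $f$ that vanishes near 0 [13]. Since $\nu$ has no atom at $\pm1$, the tails converge.

Equation (18) now proves Eq. (5). Equation (19) proves Eq. (4) along every subsequence on which $n/t$ converges, and hence along the whole sequence.

### D. Proof of Eqs. (7)–(9)

As $t\to\infty$, $X/t$ converges in law to the band velocity $dE/d\beta$. Here $\beta$ is uniform, and each eigenvector is weighted by its squared overlap with $r$ [14]. This also follows from Eq. (13) with $\kappa=s/t$. We compute the average law at fixed $\beta$, by a change of variables similar to that used for Wigner delay times [15].

The matrix $(e^{-i\theta}\oplus S)e^{-igC}$ has the same eigenvalues and island weights as $U$. Write an eigenvector as $\alpha r+\chi$, with $\chi$ in the sea and $\|\chi\|=1$, and its eigenvalue as $e^{-i(\theta+\epsilon)}$. The island component of the eigenvalue equation is

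$$\alpha(\cos g-e^{-i\epsilon})=i\chi_1\sin g .$$

After eliminating $\alpha$, the sea component says that $\chi$ is an eigenvector of $Se^{-i\eta|1\rangle\langle1|}$ with the same eigenvalue, where

$$e^{-i\eta}=\cos g+\frac{\sin^2g}{\cos g-e^{-i\epsilon}} .$$

The map $\epsilon\mapsto\eta$ is a bijection of the circle. Setting $\mu=|e^{i\eta}-\cos g|^2/\sin^2g$, one finds $d\eta/d\epsilon=-\mu$ and $|\alpha|^2=\mu|\chi_1|^2$. The island weight and the velocity are therefore

$$\frac{\mu|\chi_1|^2}{1+\mu|\chi_1|^2}\qquad\text{and}\qquad\frac{\sum_a\ell_a|\chi_a|^2}{1+\mu|\chi_1|^2}.$$

Multiply $S_0$ by a uniform phase $e^{-i\varphi}$, which leaves the ensemble invariant. If $E_a(\eta)$ are the quasi-energies of $Se^{-i\eta|1\rangle\langle1|}$, the eigenvalue condition becomes $\varphi+E_a(\eta)=\theta+\epsilon$ modulo $2\pi$. Since $dE_a/d\eta=|\chi_1|^2$, we have $d\varphi/d\epsilon=1+\mu|\chi_1|^2$. The island weight times $d\varphi/2\pi$ thus equals $|\chi_1|^2\,|d\eta|/2\pi$.

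At fixed $\eta$, the matrix $Se^{-i\eta|1\rangle\langle1|}$ is conjugate, by a diagonal unitary, to a matrix with the law of $S_0$. The squared components of a uniformly chosen eigenvector have the Dirichlet law with all parameters $b/2$. Summing over the $N$ eigenvectors with weight $|\chi_1|^2$ raises the first parameter by one. Writing $|\chi_a|^2=y_a/\sum_{a'}y_{a'}$ gives Eq. (7).

The law of large numbers and the central limit theorem then give Eq. (8). Finally, $\mathrm{Prob}(\sin^2\frac\eta2<\delta)=\frac2\pi\arcsin\sqrt\delta$ for $\delta\le1$. By dominated convergence, the tail at $\Lambda=0$ is asymptotic to

$$\frac2\pi\,\mathbb E|\xi|^{1/2}\;\mathbb E\,y_1^{-1/2}\;x^{-1/2},$$

which is Eq. (9).

### E. Proof of localization

We use the Oseledets theorem and three further published results.

- **(D)** A Lie subalgebra of $\mathfrak{sp}(\mathcal X,\omega)$ that acts irreducibly, and is generated by maps $x\mapsto\omega(x,e)e$, is all of $\mathfrak{sp}(\mathcal X,\omega)$ [16].
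- **(GM)** Consider independent, identically distributed real symplectic matrices with integrable log-norm. If their support generates a Zariski-dense subgroup, no Lyapunov exponent vanishes [17].
- **(SW)** Let $U'$ be unitary and $r_0$ a unit vector. The spectral measures of $r_0$ for $e^{-i\vartheta|r_0\rangle\langle r_0|}U'$ average, over uniform $\vartheta$, to the uniform measure. If $r_0\in\mathrm{Ran}(1-zU')$ for almost every $|z|=1$, they are pure point for almost every $\vartheta$ [18].

**Step 1: eliminating the sea.** The determinant of $(r,Ur,\dots,U^Nr)$ is a nonzero trigonometric polynomial. Hence $U(\beta)$ has an eigenvector orthogonal to $r$ for only finitely many $\beta$.

For all but finitely many $|z|=1$, it follows that

$$zU(\beta)\,(r+h)=\Phi\, r+h,\qquad h\perp r,$$

has a unique solution $(\Phi,h)$ at every real $\beta$. Fix such a $z$. The solution is rational in $\zeta=e^{i\beta}$ and has no pole on the unit circle. Unitarity gives $|\Phi|=1$ there, and reflection symmetry makes $\Phi$ a rational function of $\cos\beta$.

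This rational function has modulus one on $[-1,1]$, hence on the whole real line and at infinity. As in the tangent mapping of Ref. [19], we can write

$$\Phi=e^{i\alpha}\frac{1-iG}{1+iG},$$

where $\alpha$ is a real constant and $G$ is a real rational function with $G(\zeta)=G(1/\zeta)$ and $G(\infty)=0$.

We seek nonzero, exponentially decaying sequences $u^{\rm in}$ and $u^{\rm out}$ such that

$$\hat u^{\rm out}=\Phi\,\hat u^{\rm in},\qquad u^{\rm in}_n=e^{-i\vartheta_n}u^{\rm out}_n\quad(n\ne0),\tag{20}$$

where hats denote Fourier transforms. If $G=0$, take $u_n^{\rm in}=\delta_{n0}$.

Otherwise expand $G=\sum_{l\ge1}\gamma_l\zeta^{-l}$ at infinity, and let $d=\gcd\{l:\gamma_l\ne0\}$. We may assume $d=1$. Indeed, $G$ is a function of $\zeta^d$, so we can work on the sublattice $d\mathbb Z$ and set both sequences to zero elsewhere.

**Step 2: symplectic transfer matrices.** Set $\gamma_0=0$ and $\gamma_{-l}=-\gamma_l$. For every integer $l$, $\gamma_l$ is then the sum of the residues of $G\zeta^{l-1}$ at the poles of $G$.

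On real Laurent polynomials, define the antisymmetric form $\omega(\zeta^l,\zeta^{l'})=\gamma_{l-l'}$. Its kernel contains every multiple of the denominator of $G$. The quotient $\mathcal X$ by this kernel is therefore a finite-dimensional symplectic space.

Multiplication by $\zeta$ induces a symplectic map $A$ on $\mathcal X$. If $e$ is the class of 1, the vectors $A^le$ span $\mathcal X$, and $G(\zeta)=\omega\big((\zeta-A)^{-1}Ae,\,e\big)$.

Consider a real, exponentially decaying solution of

$$x_{n+1}=A(x_n+f_ne),\qquad \xi_n=\omega(x_n,e).\tag{21}$$

It satisfies $\hat\xi=G\hat f$. Set $u^{\rm in}=f+i\xi$ and $u^{\rm out}=e^{i\alpha}(f-i\xi)$. Equation (20) holds provided that

$$f_n=c_n\xi_n,\qquad c_n=\cot\frac{\alpha-\vartheta_n}2\qquad(n\ne0).$$

The transfer matrices are thus $x\mapsto A\,(x+c_n\,\omega(x,e)e)$. They are symplectic, independent and identically distributed. Their log-norm is integrable because the phases have a bounded density.

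**Step 3: decaying solutions.** The group argument below parallels the one for hypergeometric monodromy groups [20].

Since $c_n$ takes infinitely many values, the Zariski closure of the generated group contains the transfer matrix for every real value of $c_n$. It therefore contains $A$, and its Lie algebra contains all the maps $x\mapsto\omega(x,A^le)A^le$.

These maps act irreducibly. A nonzero invariant subspace contains some $A^le$, because these vectors span $\mathcal X$ and $\omega$ is nondegenerate. It then contains $A^{l\pm l'}e$ whenever $\gamma_{l'}\ne0$. Since $d=1$, it is all of $\mathcal X$.

By (D) and (GM), no Lyapunov exponent vanishes. Almost surely, the vectors $x_1$ that decay exponentially to the right form a subspace of half the dimension. The same holds for the vectors $x_0$ that decay to the left.

On these subspaces, the matching condition $x_1=A(x_0+f_0e)$ has one more unknown than equations, so it has a nonzero solution. By Eq. (21), $f$ also decays exponentially. Moreover $f\not\equiv0$, since otherwise $(\zeta-A)\hat x=0$ would force $x\equiv0$. This solves Eq. (20).

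**Step 4: eigenstates.** Let $U'$ be the disordered operator with $\vartheta_0$ set to zero, and let $r_0$ be the island state of cell 0. Define $\hat\Psi=(r+h)\,\hat u^{\rm in}$. The state $\Psi$ is nonzero, decays exponentially and satisfies

$$(1-zU')\Psi=(u_0^{\rm in}-u_0^{\rm out})\,r_0 .$$

By Fubini's theorem, almost surely such a $\Psi$ exists for almost every $z$. Discard the countably many $z$ for which $1-zU'$ is not injective. For the remaining $z$, the right-hand side is nonzero.

By (SW), for almost every $\vartheta_0$ the spectral measure of $r_0$ is pure point, and is carried by eigenvalues $1/z$ with $z$ in this remaining set. A corresponding eigenvector $\psi$ satisfies $(1-zU')\psi\propto r_0$, so it is proportional to $\Psi$.

The cyclic subspace of $r_0$ is thus spanned by exponentially decaying eigenstates. The same holds for every island. These subspaces together span the whole Hilbert space, because $r$ is cyclic for almost every $\beta$ and the disorder acts only on the islands. Orthonormalizing within each eigenspace completes the proof.
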